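\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\qeds}{\hfill$\square$\par\medskip}
\newcounter{thm}[section]
\renewcommand{\thethm}{\thesection.\arabic{thm}}
\newenvironment{thm}[1]{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm. #1.}\ \itshape}{\par\medskip}

\title{Saddle maps without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Petrunin--Stadler monotonicity theorem to compact aspherical surfaces with no curvature bound, and determine exactly which $\CAT(\kappa)$ discs satisfy it.
We also extend the Schoen--Yau univalentness theorem to closed surfaces without conjugate points.
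\end{abstract}

\section{Introduction}

By a \emph{geodesic} we mean an isometric copy of a closed interval, which may be a point, a half-line or the whole line.
Surfaces are connected and may have boundary.
A metric on a surface is always assumed to be geodesic and to induce its topology.

Let $f$ be a continuous map from the closed unit disc $\DD$ to a closed disc $\Delta$ with such a metric.
A \emph{hat} of $f$ is a component of $\DD\setminus f^{-1}\gamma$ that misses $\partial\DD$, where $\gamma$ is a geodesic.
The map is \emph{saddle} if it has no hats, and \emph{monotone} if its fibers are nonempty and connected.

Anton Petrunin and Stephan Stadler \cite{PS} proved that a saddle map with monotone boundary values is monotone, provided that $\Delta$ is $\CAT(\kappa)$ and its geodesics are unique and depend continuously on their ends.
This is a synthetic form of the theorems on harmonic maps due to Richard Schoen and Shing Tung Yau \cite{SY} and to J\"urgen Jost \cite{J}.
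There are later versions for $p$-harmonic maps \cite{AJK}, but for saddle maps we know of no result beyond \cite{PS}.

Call a geodesic space \emph{gapless} if, for any two points, the set of geodesics from the first to the second is connected in the uniform topology.
Every uniquely geodesic space is gapless.
So are the round hemisphere and all convex figures in normed planes.

\begin{thm}{Disc theorem}\label{disc}
Let $\Delta$ be a gapless disc.
Then every saddle map $\DD\to\Delta$ that restricts to a monotone map $\partial\DD\to\partial\Delta$ is monotone.
\end{thm}

For discs with an upper curvature bound the remaining hypothesis is necessary.
We say that geodesics \emph{do not branch} if, of any two geodesics with a common nontrivial initial piece, one contains the other.

\begin{thm}{Converse theorem}\label{converse}
Suppose that a disc $\Delta$ is locally $\CAT(\kappa)$, or that its geodesics do not branch.
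If $\Delta$ is not gapless, then there is a finite-to-one saddle map $\Delta\to\Delta$ that is the identity on $\partial\Delta$ and is not monotone.
\end{thm}

Thus, in these two classes, \textit{the conclusion of \ref{disc} holds if and only if the disc is gapless}.
The first class contains all Riemannian discs with smooth boundary \cite{ABB}.
In the last section we show that the converse fails for general metrics.

Now let $f\colon M\to S$ be a continuous map between compact surfaces, where $S$ has a metric.
Let $X$ be the universal cover of $S$ with the lifted length metric, and let $\tilde f\colon\tilde M\to X$ be a lift of $f$.
A \emph{hat} for a geodesic $\gamma\subset X$ is a component of $\tilde M\setminus\tilde f^{-1}\gamma$ that misses $\partial\tilde M$ and whose image stays at bounded distance from~$\gamma$.
Again, $f$ is \emph{saddle} if it has no hats.
For discs this is the definition above, so the following statement contains \ref{disc}.

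\begin{thm}{Monotonicity theorem}\label{main}
Let $S$ be a compact surface, other than the sphere and the projective plane, whose universal cover is gapless.
Let $f\colon(M,\partial M)\to(S,\partial S)$ be a saddle map that is homotopic, as a map of pairs, to a homeomorphism.
If the restriction $\partial M\to\partial S$ is monotone, in particular if $S$ is closed, then $f$ is monotone.
\end{thm}

The plan of the proof comes from \cite{PS}: cover the complement of a point by half-planes and compare their inverse images.
There the half-planes are defined by angles and form a circle.
We have no angles, so we use all half-planes; the main new step is the turning lemma (\ref{turning}).

Part of the argument also gives a result on smooth maps.

\begin{thm}{Univalentness theorem}\label{univalent}
Let $M$ and $S$ be closed Riemannian surfaces, and suppose that $S$ has no conjugate points.
Then every harmonic map $M\to S$ homotopic to a homeomorphism is a diffeomorphism.
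\end{thm}

For nonpositive curvature this is due to Schoen and Yau \cite{SY}; see also the paper of Joseph Sampson \cite{Sa}.
For an arbitrary target metric, Jost and Schoen \cite{JS} found a harmonic diffeomorphism in the homotopy class, and Jean-Michel Coron and Fr\'ed\'eric H\'elein \cite{CH} showed that it minimizes energy.
Gaven Martin \cite{Ma} treats arbitrary metrics, assuming that the Jacobian is nonnegative.
In \ref{univalent} the map is any critical point of the energy, and nothing is assumed about its Jacobian.

\section{Harmonic maps are saddle}

\begin{thm}{Proposition}\label{harmonic}
Every harmonic map as in \ref{univalent} is saddle.
\end{thm}

\parit{Proof.}
We write $f$ also for the lift $\tilde M\to X$, which is proper and onto.
Since there are no conjugate points, all exponential maps of $X$ are diffeomorphisms.

Let $\ell\subset X$ be a complete geodesic and $h$ the signed distance to it.
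The Hessian of $h$ vanishes on $\ell$.
Hence, near each of its zeros, $u=h\circ f$ has Laplacian bounded by a multiple of $|u|$.
By the Hartman--Wintner theorem \cite{HW}, near a zero either $u\equiv0$, or $u$ is a nonzero homogeneous harmonic polynomial of degree $k\geqslant1$ plus higher-order terms.
The points of the first kind form an open and closed set, which is empty since $f$ is onto.
Thus:
\begin{itemize}
\item[$(*)$] If $f(z)\in\ell$, then there are $2k$ short arcs issuing from $z$ that are mapped alternately to the two sides of $\ell$.
If the image of $d_zf$ is tangent to $\ell$, then $k\geqslant2$.
\end{itemize}
In particular, a hat for a piece of $\ell$ contains a hat for $\ell$.
So it suffices to consider complete geodesics.

If $\chi(S)=0$, then $S$ is flat by Hopf's theorem \cite{H}.
In a conformal flat metric on $M$, the map $f$ is an affine isomorphism, and has no hats.

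Let $\chi(S)<0$, and fix an auxiliary hyperbolic metric on $S$.
By Morse's theorem \cite{Mo}, geodesics of $X$ stay uniformly close to the hyperbolic geodesics with the same ends.
By Green's theorem \cite{G}, distinct rays from one point of $X$ diverge; so they have distinct ends at infinity.

Suppose that $U$ is a hat for $\ell$, and let $L$ be the open side of $\ell$ containing $f(U)$.
The set $L\setminus f(U)$ is open, since $f$ is proper and $f(\partial U)\subset\ell$.
It contains a closed region $H$ bounded by a hyperbolic equidistant with the same ends as $\ell$.
Let $W$ be the component of $L\setminus f(U)$ containing~$H$.

\textit{The set $W$ is convex.}
Otherwise there are a path $q_s$ in $W$ starting at a point $p$, and a first moment at which $[p,q_s]$ contains a point $v\notin W$.
Since $L$ is convex, $v\in f(U)$.
The geodesics $[p,q_s]$ just before this moment miss $v$, and their directions tend to that of $[p,v]$.
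Hence they fill a one-sided neighborhood of $v$.
This neighborhood misses $f(U)$, contrary to~$(*)$.

Choose $v\in L\cap\partial W$; then $v\in f(U)$.
Join the points $\ell(\pm n)$ to points $p_{\pm n}\in\partial H$ by paths of bounded length.
For large $n$, these paths and the arcs of $\ell$ and $\partial H$ between them form a loop that winds around $v$.
This remains true if the arc of $\partial H$ is replaced by $[p_{-n},p_n]$, since $W$ is convex and misses $v$.
So some geodesic with ends on the two paths passes through $v$.
In the limit we get a complete geodesic $\ell'\ni v$ with the same ends as~$\ell$.

Let $L'$ be the side of $\ell'$ that has the same arc at infinity as $H$.
By Green's theorem, each ray from $v$ into $L'$ is a limit of geodesics from $v$ to points of $H$.
Therefore $L'\subset\overline W$.
An open convex set is the interior of its closure, so $L'\subset W$.
This contradicts $(*)$ at a point of $U\cap f^{-1}\{v\}$.
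\qeds

\section{Turning lines}

In this section $X$ is the universal cover of a surface $S$ as in \ref{main}.
Attach to it the collar $\partial X\times[0,\infty)$.
The result $P$ is a topological plane, which we identify with~$\mathbb C$; set $\hat P=P\cup\{\infty\}$.
The second coordinate in the collar is called \emph{height}, and points of $X$ have height zero.
Let $\pi\colon P\to X$ be the vertical retraction.

A \emph{segment} from $a\in P$ to $b\in P$ is a unit-speed path that descends vertically to $\pi a$, follows a geodesic to $\pi b$, ascends vertically to $b$, and then stays there.
Recall that a compact space is connected if it maps onto a connected Hausdorff space with connected fibers.
Since $X$ is proper and gapless, we get the following.
\begin{itemize}
\item[(A)] The segments from a given point to the points of a continuum form a continuum.
\end{itemize}

A \emph{line} is a geodesic of $X$ of positive length whose finite ends, if any, lie on $\partial X$, prolonged vertically at these ends.
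It is parametrized by $\RR$ with unit speed.
A line closes up to a Jordan curve in $\hat P$, so it has an open left side $L$ and an open right side $R$.
We give the set of lines the topology of uniform convergence in $\hat P$.
For a given point $v$, the conditions $v\in L$ and $v\in R$ are open, by continuity of winding numbers.
Two lines are \emph{nested} if the left side of one contains the left side of the other.

Fix $w\in X$.
A \emph{ray} is a curve $[0,\infty)\to P$ whose initial pieces are segments from $w$.
A ray can visit a point $v$ only at the time $d(w,\pi v)+\operatorname{height}(v)$, which is a proper function of $v$.
Hence the rays and the segments from $w$ together form a compact space, with uniform convergence in $\hat P$.
Also, we may pass from one ray to another at any common point.

Call $a,b\in P$ \emph{opposite} if $d(\pi a,\pi b)=d(\pi a,w)+d(w,\pi b)$.
The triangle inequality gives two properties.
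\begin{itemize}
\item[(B)] If a segment from $a$ to $b$ contains a point opposite to $a$ or to $b$ (for example, $w$), then $a$ and $b$ are opposite.
\item[(C)] If $a$ and $b$ are opposite, then each point of a segment from $w$ to $a$ is opposite to each point of a segment from $w$ to~$b$.
\end{itemize}
Two rays are \emph{opposite} if each point of one is opposite to each point of the other.
The \emph{halves} $\ell^\pm(t)=\ell(\pm t)$ of a line with $\ell(0)=w$ are opposite rays.
Conversely, two opposite rays form a line, unless $w\in\partial X$ and both rays are vertical.

\begin{thm}{Claim}\label{rays}
(i) Every point of $P$ lies on a ray from $w$.

(ii) If $w\notin\partial X$, then every ray from $w$ is a half of a line, and the lines with $\ell(0)=w$ form a continuum.
\end{thm}

\parit{Proof; (i).}
Let $a\ne v$ be points of $P$, and $C$ a circle around $v$.
Then some segment from $a$ to $C$ passes through $v$.
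Otherwise, lift these segments to the universal cover of $P\setminus\{v\}$, starting at one point.
By (A), the end of the lift depends only on the end of the segment.
So $C$ lifts to a closed curve, which is impossible.
Now take $a=w$, let the radius of $C$ tend to infinity, and pass to a limit.

\parit{(ii).}
Given a ray $\rho$, apply the same observation to $a=\rho(n)$ and $v=w$.
By (C), in the limit we get a ray opposite to $\rho$.

Suppose that rays $\rho_0$ and $\rho_1$ are joined by paths $C_n$ that tend to $\infty$.
By (A), the segments from $w$ to $C_n$ form a continuum.
A Hausdorff limit of these continua is a continuum of rays containing $\rho_0$ and $\rho_1$.
Taking arcs of large circles, we see that the space of rays is connected.

Now let $\rho_0$ and $\rho_1$ be opposite to $\rho$.
Then the paths $C_n$ can be made of points opposite to all points of $\rho$.
This is clear if $\rho_0\cap\rho_1$ is unbounded.
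Otherwise, the parts of $\rho_0$ and $\rho_1$ after their last common point bound a closed half-plane that misses $\rho\setminus\{w\}$; by (B), any paths in it will do.
By (C), the limit continuum consists of rays opposite to $\rho$.

So $\ell\mapsto\ell^-$ maps our compact set of lines onto a connected space with connected fibers.
\qeds

For distinct $x,y\in X$, let $\LL(x,y)$ be the set of lines with $x\in R$ and $y\in L$.

\begin{thm}{Claim}\label{separation}
The set $\LL(x,y)$ is nonempty.
\end{thm}

\parit{Proof.}
Suppose first that not every point of $X$ lies on a geodesic from $x$ to~$y$.
The points $w$ such that some geodesic contains $x$, $y$ and $w$ form three closed sets, according to which point is in the middle.
These sets meet only at $x$ and $y$, and $X\setminus\{x,y\}$ is connected.
Hence they do not cover $X$, and we can choose $w\notin\partial X$ outside them.

Assume that no line through $w$ separates $x$ from $y$.
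Then each line with $\ell(0)=w$ satisfies exactly one of the closed conditions $x,y\in\overline L$ and $x,y\in\overline R$.
Reversing the line exchanges the conditions.
This contradicts \ref{rays}\textit{(ii)}.

In the remaining case $X$ is bounded, so it is a disc; by \ref{rays}\textit{(i)}, both $x$ and $y$ lie on $\partial X$.
Choose $a\in\partial X$ equidistant from $x$ and $y$, and let $C$ be the arc of $\partial X$ from $x$ to $y$ that misses $a$.
No geodesic starting at $a$ contains both $x$ and $y$.
By (A), some geodesic from $a$ to $C$ contains neither.
Its prolongation separates $x$ from~$y$.
\qeds

\begin{thm}{Turning lemma}\label{turning}
Suppose that a locally constant function $\theta$ on $\LL(x,y)$ takes equal values on nested lines.
Then $\theta$ is constant.
\end{thm}

The first step of the proof is the familiar exchange of pieces of geodesics, as in \cite{Mo}.

\parit{Proof; switching.}
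Call lines $\ell_0$ and $\ell_1$ \emph{coherent} if $\ell_0(s)=\ell_1(t)$ implies $s=t$.
The time a line takes between two of its points depends only on these points.
Hence, if two lines meet, then after a shift of parameter the first is coherent with the second or with its reverse.
Shifts do not change~$\theta$.

Suppose that two coherent lines have at least two common points, or cross at their only common point.
Let $J$ be a component of $\{t:\ell_0(t)\ne\ell_1(t)\}$; its finite ends are mapped to $X$.
The arcs $\ell_0|_J$ and $\ell_1|_J$ close up to a Jordan curve in $\hat P$, and one of its sides, $B_J$, misses both lines.
The regions $B_J$ are disjoint.

To \emph{switch} on $J$ means to replace $\ell_0|_J$ by $\ell_1|_J$.
This gives a Jordan curve in $\hat P$ again, and a point off both lines changes side exactly if it lies in $B_J$.
Switching on infinitely many components is a uniform limit of successive switches, so it obeys the same rule.
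Switching on bounded components produces a line.

If both lines belong to $\LL(x,y)$, then no $B_J$ contains $x$ or $y$.
Since lines that differ by one switch are nested, we get two facts about coherent lines in $\LL(x,y)$.
\begin{itemize}
\item[(a)] Switching on any set of bounded components does not change $\theta$.
\item[(b)] If the lines agree on an unbounded interval, then $\theta$ takes the same value on them.
\end{itemize}
Indeed, in (b) at most one component is left after all bounded ones are switched.

\parit{Sectors.}
Suppose that two rays from $w$ agree up to some moment (possibly $0$) and are disjoint afterwards.
Their remaining parts bound a closed half-plane that contains no earlier point of the rays.
The union of such a half-plane and the two rays is called a \emph{sector} between them.

Every point $v$ of a sector lies on a ray contained in the sector.
Indeed, suppose that $v$ is off the two given rays, and take any ray through $v$.
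Keep its maximal open arc around $v$ that is off these rays, and replace the rest by pieces of them.

Assume that $\theta(\ell_0)\ne\theta(\ell_1)$.
We will arrange that $\ell_0(0)=\ell_1(0)=w\in X$, and that \textit{there are sectors $\Sigma^-$ between $\ell_0^-,\ell_1^-$ and $\Sigma^+$ between $\ell_0^+,\ell_1^+$ that miss $x$ and~$y$}.

If $\ell_1$ missed one side of $\ell_0$, the lines would be nested.
So they meet, and they cross if they meet only once.

Suppose that the lines are coherent.
By (a) and (b), we may assume that they agree exactly on a compact interval containing $0$.
The two regions $B_J$ then give the sectors.

Otherwise $\ell_0$ is coherent with the reverse of $\ell_1$.
Both $x$ and $y$ change sides when we pass from $\ell_0$ to this reverse.
So $x\in B_J$ and $y\in B_{J'}$, and $J\ne J'$ since $\ell_0$ separates $x$ from $y$.
Shift the parameters so that $0$ is the end of $J$ facing $J'$.
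Switching on all positive components turns $\ell_0$ into $\ell_0^-\cup\ell_1^-$ and changes the side of exactly one of $x$ and $y$.
Thus both points lie on one side of $\ell_0^-\cup\ell_1^-$; let $\Sigma^-$ be the closure of the other side.
The negative components give $\Sigma^+$ in the same way.

Let $\FF$ be the compact set of pairs of opposite rays, the first in $\Sigma^-$ and the second in $\Sigma^+$.
The sets $\Sigma^\pm\cup\{\infty\}$ are contractible.
So each pair forms a loop homotopic to $\ell_0$ in $\hat P\setminus\{x,y\}$.
In particular, its rays are distinct, and they are the negative and positive halves of a line in $\LL(x,y)$.
Thus $\ell_0,\ell_1\in\FF\subset\LL(x,y)$.

\parit{Opposite rays.}
Let us show that \textit{every ray $\rho\subset\Sigma^-$ is the negative half of a line in $\FF$}.

Let $a\in\rho\setminus\{w\}$, and let $C$ be a path in $\Sigma^+\setminus\{w\}$ from $b_0\in\ell_0^+$ to $b_1\in\ell_1^+$.
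It suffices to find $b\in C$ opposite to $a$.
Indeed, we can then let $a$ and $C$ tend to $\infty$, take rays in $\Sigma^+$ through the points $b$, and pass to a limit using~(C).

Suppose that there is no such $b$.
By (B), the segments from $a$ to $C$ miss $w$, and the segments from $a$ to $b_i$ miss $\ell_i^-$.

Pass to the universal cover of $P\setminus\{w\}$.
Let $\tau$ be the deck transformation given by a counterclockwise turn, and fix a lift $\tilde y$ of $y$.
The lifts of a ray that misses $y$ cut the cover into strips.
Number them so that $\tau^k\tilde y$ lies in strip $k$, and call the lift between strips $0$ and $1$ \emph{principal}.

Since $\Sigma^\pm$ misses $y$, the principal lifts of $\ell_0^\pm$ and $\ell_1^\pm$ bound a lift $\tilde\Sigma^\pm$ of $\Sigma^\pm\setminus\{w\}$.
Hence the lift $\tilde a\in\tilde\Sigma^-$ of $a$ lies in strip $n_i$ of $\ell_i^-$, where $\{n_0,n_1\}=\{0,1\}$.
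Since $y$ is on the left of $\ell_i$, the principal lift of $\ell_i^+$ lies in strip $1$ of $\ell_i^-$.

A segment from $a$ to $C$, lifted from $\tilde a$, ends in $\tau^k\tilde\Sigma^+$ for some $k$.
By (A), this $k$ is the same for all these segments.
The lift of a segment from $a$ to $b_i$ stays in one strip of $\ell_i^-$.
Therefore $n_0=k+1=n_1$, a contradiction.

\parit{Conclusion.}
Split $\FF$ into the compact sets $\FF_0$, where $\theta=\theta(\ell_0)$, and $\FF_1=\FF\setminus\FF_0$.
Take a path in $\Sigma^-$ from $\ell_0^-$ to $\ell_1^-$ close to $\infty$.
The negative halves of the lines in $\FF_0$ and in $\FF_1$ cover two nonempty closed subsets of this path, and together they cover all of it.
Hence there are $m_0\in\FF_0$ and $m_1\in\FF_1$ with $m_0(-t)=m_1(-t)$, where $t$ is as large as we wish.

These lines also agree at $0$, so they are coherent.
By (a), we may assume that they agree on $[-t,0]$.
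Letting $t\to\infty$, we get a line in $\FF_0$ and a line in $\FF_1$ with the same negative half.
This contradicts~(b).
\qeds

\section{Monotonicity}

Let $f$ be as in \ref{main}.
We may assume that $M=S$ and that $f_t$ is a homotopy of pairs from $f_0=f$ to $f_1=\mathrm{id}$.
We may also assume that each $f_t$ is monotone on $\partial S$.
Indeed, on the universal cover of each boundary circle the homotopy can be deformed to the linear one, and this deformation extends to $S$.

Lift the homotopy to $X$ so that $\tilde f_1=\mathrm{id}$, and extend it to $P$ by
\[F_t(a,s)=\bigl(\tilde f_{\min\{t+s,1\}}(a),\,s\bigr),\qquad (a,s)\in\partial X\times[0,\infty).\]
The \emph{tracks} $t\mapsto F_t(v)$ have constant height, and they are constant if the height is at least $1$.
Since $S$ is compact, their projections to $X$ have diameter at most some number $D$.
So the homotopy extends to $\hat P$, and $F=F_0$ is onto.

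\begin{thm}{Claim}\label{sides}
For any line $\ell$, the sets $F^{-1}L$ and $F^{-1}R$ are connected and unbounded.
\end{thm}

\parit{Proof.}
Set $\gamma=\ell\cap X$ and $K=F^{-1}\ell$.
Call a point $v\notin\ell$ \emph{remote} if its height is at least $1$, or if $d(\pi v,\gamma)>D$.
No track through a remote point meets $\ell$.
In particular, a remote point and its image lie on the same side of~$\ell$.

\textit{Each component $U$ of $P\setminus K$ is unbounded and contains a remote point.}
Suppose that $U$ contains a point $u$ of positive height.
The open vertical through $F(u)$ misses $\ell$.
Its inverse image is connected, since $F$ is proper and monotone on each level of the collar.
So $U$ reaches every height.
If $U$ has no such point, then it is a component of $X\setminus\tilde f^{-1}\gamma$ that misses $\partial X$.
It is not a hat, so it contains points arbitrarily far from~$\gamma$.

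It remains to show that $K$ does not separate two remote points $v$ and $v'$ on the same side of $\ell$.
We use Borsuk's lemma \cite[62.2]{Mu}: a compact subset of $\hat P\setminus\{v,v'\}$ whose inclusion is null-homotopic does not separate $v$ from $v'$.
The homotopy $F_t$ moves $K\cup\{\infty\}$ into $\ell\cup\{\infty\}$, avoiding $v$ and $v'$.
Then it can be contracted in the closure of the other side of~$\ell$.
\qeds

\parit{Proof of the monotonicity theorem.}
The fibers of $f$ are projections of the fibers of $\tilde f$, which are compact and nonempty.
Suppose that $Z=\tilde f^{-1}\{x\}$ is disconnected.
Since $Z\cap\partial X$ is connected or empty, $Z$ splits into two nonempty compact parts, one of which misses $\partial X$.
One of the boundary curves of a small polygonal neighborhood of this part is a Jordan curve $c\subset X\setminus Z$ that separates two points $z_0,z_1\in Z$.

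Let $z\in c$ and $\ell\in\LL(x,F(z))$; such a line exists by \ref{separation}.
By \ref{sides}, there is a path $\eta$ from $z_0$ to $z_1$ in $F^{-1}R$.
Denote by $\theta(z,\ell)$ the increment of $\arg(\eta-z)$ along this path.
It does not depend on $\eta$: the point $z$ lies in the connected unbounded set $F^{-1}L$, so no loop in $F^{-1}R$ winds around it.

The same path $\eta$ serves for all lines close to $\ell$, and for all lines in $\LL(x,F(z))$ with a larger right side.
By the turning lemma, $\theta(z,\ell)$ depends only on $z$.
The same $\ell$ and $\eta$ serve for all points close to $z$, so this dependence is continuous.

We have obtained a continuous branch of $\arg\frac{z_1-z}{z_0-z}$ on $c$.
But $c$ separates $z_0$ from $z_1$, so this argument changes by $\pm2\pi$ along $c$, a contradiction.
\qeds

The next proof is the argument of Hellmuth Kneser \cite{K}.

\parit{Proof of the univalentness theorem.}
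By \ref{harmonic}, Claim \ref{sides} applies; here $P=X$ and $F=\tilde f$.
Suppose that $d_zF$ is degenerate, and choose a line through $F(z)$ whose tangent contains the image of $d_zF$.
By $(*)$, four consecutive arcs from $z$ are mapped to $L$, $R$, $L$ and $R$.
Joining the first and the third in $F^{-1}L$, we get a Jordan curve through $z$ that separates the other two.
This is impossible, since $F^{-1}R$ is connected.

So $f$ is a local diffeomorphism, and hence a covering.
As it is a homotopy equivalence, it is a diffeomorphism.
\qeds

\section{Folding a gap}

To prove \ref{converse}, we find a lens with concave sides and cover it three times by a zigzag.
Identify $\Delta$ topologically with the unit disc; \emph{area} means Lebesgue measure.
By Fatou's lemma, the area of the set of points around which a loop winds is lower semicontinuous in the loop.

\begin{thm}{Claim}\label{bigon}
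If a disc $\Delta$ is not gapless, then there are two geodesics $\gamma_0$ and $\gamma_1$ from a point $a$ to a point $b$ that form a Jordan curve, such that no geodesic from $a$ to $b$ meets the open region $B$ inside it.
\end{thm}

\parit{Proof.}
Split the geodesics between some two points into disjoint nonempty closed sets $G_0$ and $G_1$.
One such geodesic can be turned into another by successive switches and a passage to the limit.
So some pair in $G_0\times G_1$ differs on one interval only.
Discard its common initial and final pieces, and keep the induced splitting.
Now the pair bounds a Jordan domain~$B$.

Any pair in $G_0\times G_1$ that lies in $\overline B$ encloses disjoint bigons.
Choose one that minimizes their total area.
By switching, we see that it has just one bigon.
Discard the common pieces again, and rename this bigon~$B$.

If a geodesic between the vertices met $B$, it would contain a crosscut of $B$.
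Completed by pieces of the sides, this crosscut gives a geodesic in $G_0$ or $G_1$.
Together with one of the sides, it forms a pair of smaller area.
\qeds

\parit{Proof of the converse theorem; the lens.}
Take $B$ as in the claim.
The function
\[e(v)=d(a,v)+d(v,b)-d(a,b)\]
is positive in $B$ and vanishes on $\partial B$.
Choose a path $\beta\colon[0,1]\to\overline B$ from the midpoint of $\gamma_0$ to the midpoint of $\gamma_1$ that is a broken geodesic in $B$ on each compact subinterval of $(0,1)$.
For small $t>0$, let $(s_0,s_1)$ be the component of $\{e\circ\beta>t\}$ containing $\tfrac12$, and set $x_i=\beta(s_i)$.
Choose a simple arc $c\subset\beta([s_0,s_1])$ from $x_0$ to $x_1$.
Then $e=t$ at the ends of $c$, and $e>t$ at its other points.

Call a geodesic from $a$ or $b$ to $x_0$ or $x_1$ \emph{admissible} if it lies in $\overline B$.
All four kinds exist: in any geodesic, the part before its last point on $\partial B$ can be replaced by a piece of a side.
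As $t\to0$, the point $x_i$ tends to the midpoint of $\gamma_i$.
By the claim, admissible geodesics tend to the corresponding halves of the sides.

It follows that for small $t$, \textit{two admissible geodesics of different kinds are disjoint if they have no common end; otherwise they meet along a short, possibly trivial, piece at that end}.
Indeed, they can meet only near a common end.
In the $\CAT(\kappa)$ case short geodesics are unique.
In the other case a second common point would produce branching, so the common piece is trivial.

Choose one admissible geodesic of each kind, and set $\alpha_i=[a,x_i]\cup[x_i,b]$.
Both paths $\alpha_i$ have length $d(a,b)+t$, so $e\leqslant t$ on them.
Their union is a Jordan curve with four, possibly trivial, tails.
Two tails, $[a,p]$ and $[q,b]$, lie outside the curve, since its inside lies in $B$.
For small $t$ the curve winds around $\beta(\tfrac12)$.
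So $c$ and the tails ending at $x_0$ and $x_1$ form a crosscut of its inside.
This crosscut divides the inside into Jordan domains $T_a$ and $T_b$ with
\[\partial T_a=[p,x_0]\cup c\cup[x_1,p],\qquad \partial T_b=[q,x_0]\cup c\cup[x_1,q].\]
The \emph{lens} $N$ is the open set formed by $T_a$, $T_b$ and $c\setminus\{x_0,x_1\}$.

Choose the four geodesics so that the areas of $T_a$ and $T_b$ are minimal.
A Jordan domain properly contained in another has smaller area.
This gives the following property, and the same for~$b$.
\begin{itemize}
\item[(1)] The only geodesic from $a$ to $x_i$ in $[a,p]\cup\overline{T_a}$ is $[a,x_i]$.
\end{itemize}

\parit{The corner.}
Next we choose $t$ so that
\begin{itemize}
\item[(2)] neither of the paths $[p,x_i]\cup[x_i,q]$ is a geodesic.
\end{itemize}
If geodesics do not branch, then $p=a$ and $q=b$, and (2) holds since $t>0$.

In the $\CAT(\kappa)$ case, fix a dense sequence $y_1,y_2,\dots$ in $\Delta$.
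The functions $e\circ\beta$ and $d(y_k,\beta)$ are Lipschitz on each edge of $\beta$.
Such a function is differentiable almost everywhere, and it maps null sets, as well as the set of zeros of its derivative, to null sets.
So for almost all $t$, each $s_i$ is interior to an edge, all these functions are differentiable at $s_i$, and $(e\circ\beta)'(s_i)\ne0$.
Fix a small $t$ of this kind.

Let $y\ne x_i$ be close to $x_i$.
By the first variation formula, the one-sided derivatives of $d(y,\beta)$ at $s_i$ are given by the cosines of the angles between $[x_i,y]$ and $\beta$.
These angles are continuous in $y$; see \cite[II.3.6 and II.3.3]{BH}.
The two derivatives agree for a dense set of points $y$, hence for all of them.

Suppose that (2) fails.
Take $a'\in[p,x_i)$ and $b'\in(x_i,q]$ close to $x_i$.
The function $h=d(a',\beta)+d(\beta,b')$ is differentiable at $s_i$ and has a minimum there.
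By the triangle inequality, $e\circ\beta-h$ has a maximum there.
So $(e\circ\beta)'(s_i)=0$, a contradiction.

\parit{Concavity.}
Let us show that for any geodesic $\sigma$,
\begin{itemize}
\item[(3)] no component of $N\setminus\sigma$ has its boundary in $\sigma\cup\alpha_0$, or in $\sigma\cup\alpha_1$.
\end{itemize}
Suppose that a component $V$ has its boundary in $\sigma\cup\alpha_0$.
Then $V$ is a bounded component of $\RR^2\setminus(\sigma\cup\alpha_0)$.
The tree $\alpha_0$, together with the components of $\sigma\setminus\alpha_0$ containing the ends of $\sigma$, does not separate the plane.
So $\partial V$ meets a component $J$ of $\sigma\setminus\alpha_0$ with both ends on $\alpha_0$.
Then $V$ adjoins one side of $J$ along its whole length.
Hence each open subarc of $J$ that misses $c$ is adjoined by $T_a$ or by $T_b$, and lies in the closure of that domain.

Replace by $J$ the part of the path $\alpha_0$ between the ends of $J$.
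We get a path $\alpha$ from $a$ to $b$ in $\overline B$ of length at most $d(a,b)+t$.
So $e\leqslant t$ on $J$, and $J$ can meet $c$ only at~$x_1$.

If $x_1\notin J$, then $J$ lies in one closed domain, say $\overline{T_a}$, and its ends lie on $[p,x_0]$.
Substituting $J$ into $[a,x_0]$ contradicts~(1).

If $x_1\in J$, then the parts of $\alpha$ before and after $x_1$ are admissible geodesics, since $e(x_1)=t$.
The first of them misses $[x_0,b]$, so the initial point of $J$ is not in $\overline{T_b}$.
Thus the part of $J$ before $x_1$ lies in $\overline{T_a}$.
By (1), it runs along $[p,x_1]$ from $p$ to $x_1$.
In the same way, the rest of $J$ runs along $[x_1,q]$.
This contradicts~(2).

\parit{The map.}
Let $Q=\{(u,v):|u|+|v|\leqslant1\}$, and let $A_0$ and $A_1$ be the closed lower and upper halves of $\partial Q$.
By the Schoenflies theorem, there is a map $\varphi\colon Q\to\overline N$ that sends the left and right halves of $Q$ homeomorphically onto $\overline{T_a}$ and $\overline{T_b}$, the vertical diagonal onto $c$, and $A_i$ into $\alpha_i$.
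It sends the interior of $Q$ homeomorphically onto~$N$.

Identify each vertical chord of $Q$ affinely with $[-1,1]$, and let $g\colon Q\to Q$ act on it by $v\mapsto4v^3-3v$.
The map $g$ fixes $\partial Q$ and maps each of three bands homeomorphically onto $Q$.
The two curves between the bands go onto $A_1$ and $A_0$.
So $g^{-1}V$ is connected for every connected set $V$ that meets both $A_0$ and~$A_1$.

Define $f$ on $\overline N$ by $f\circ\varphi=\varphi\circ g$, and let $f$ be the identity outside $N$.
This map is continuous and finite-to-one, and it fixes $\partial\Delta$.
Points of $N$ have three preimages, so $f$ is not monotone.

Let $\sigma$ be a geodesic.
By (3), each component $V$ of $Q\setminus\varphi^{-1}\sigma$ meets both $A_0$ and $A_1$; so $\varphi(g^{-1}V)$ is connected.
The fiber of $f$ over a point $y\in\overline N\setminus\sigma$ lies in one such set or, if $y$ is on a tail, in the union of two that both contain $y$.
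Thus each fiber over $\Delta\setminus\sigma$ lies in one component of $\Delta\setminus f^{-1}\sigma$.

Since $f$ is a quotient map, each component of $\Delta\setminus\sigma$ has a connected inverse image.
Each such component meets $\partial\Delta$, because an arc does not separate the plane.
Hence $f$ is saddle.
\qeds

\section{Final remarks}

\parbf{On Riemannian discs.}
A Riemannian disc with strictly convex boundary is gapless exactly if all its local geodesics are minimizing.
Indeed, in a gapless disc a short geodesic from an interior point extends to a line by \ref{rays}.
Conversely, suppose that all local geodesics are minimizing.
Then one that enters a bigon from a vertex can leave it only through the other vertex, so there is no bigon as in \ref{bigon}.
In particular, one pair of conjugate interior points is enough to produce a nonmonotone saddle map.

\parbf{On infinite geodesics.}
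They cannot be left out of the definition of hats.
Let $g$ be a nonmonotone circle map of degree one.
The map $(s,t)\mapsto(s,g(t))$ of a flat torus is homotopic to the identity and is not monotone, but it has no hats for compact geodesics.

\parbf{On the converse theorem.}
Some condition on the metric is needed in \ref{converse}.
Let $\Delta$ be glued from two copies of the square $0\leqslant s,t\leqslant1$, each with the $\ell^1$ metric, along the sides $s=0$ and $t=0$.
The two copies of $(1,1)$ are joined by exactly two geodesics, so $\Delta$ is not gapless.
Nevertheless, \textit{every saddle map $f\colon\DD\to\Delta$ that restricts to a monotone map $\partial\DD\to\partial\Delta$ is monotone}.

\parit{Proof.}
Set $\tau=t$ on one square and $\tau=-t$ on the other.
In the coordinates $(s,\tau)$ on $\{s>0\}$, short graphs of monotone functions are geodesics.
The arcs $\{s=c,\ t\leqslant c\}$ are geodesics as well.
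Everything below also applies with $s$ and $t$ exchanged.

Let $g=\pm(s-c)(\tau-c')$, and let $U$ be a nonempty open set that misses $\partial\DD$, with $f(\overline U)\subset\{s>0\}$.
Then \textit{$g\circ f$ cannot be positive on $U$ and zero on $\partial U$}.
Otherwise take a point of $f(U)$ where $g$ is maximal, and a short arc of the level curve through it.
Push this arc slightly toward smaller values of $g$, keeping its ends.
It remains a monotone graph, and its part in $\Delta$ has a hat in~$U$.

Call a subset of $\Delta$ \emph{good} if its inverse image is connected.
For $0<c<1$ and $|c'|<1$, the \emph{quadrants} $\{s>c,\ \pm\tau>c'\}$ meet $\partial\Delta$ in arcs.
So they are good by the previous paragraph.
A decreasing intersection of closures of good sets is good, provided that each closure lies in the preceding set.
Hence closed quadrants are good.

We will use the following rule.
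\textit{Two intersecting good open sets have a good intersection if each component of the complement of their union is good and meets $\partial\Delta$.}
Indeed, the inverse image of the union then has trivial first homology, and the Mayer--Vietoris sequence applies.

Let $I$ be the set of $c\in(0,1]$ such that $\{s<c\}$ and $\{t<c\}$ are good.
Since $\{s=1\}$ is a geodesic, $1\in I$.
Taking $g=(s-c)(\tau-2)$, we see that each component of $f^{-1}\{s<c\}$ meets the compact set $f^{-1}\{s=0\}$.
It follows that $I$ is open in $(0,1]$.

Suppose that $0<c<1$ and $(c,1]\subset I$.
Then $\{t\leqslant c\}$ is good.
The rule, applied to two quadrants, shows that $\{s<c<t\}$ is good; this set also meets $\partial\Delta$.
So a component of $f^{-1}\{s<c\}$ that misses $\partial\DD$ would be mapped into $\{t\leqslant c\}$, and would be a hat for $\{s=c,\ t\leqslant c\}$.
Hence $c\in I$, and therefore $I=(0,1]$.

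Now the rule shows in turn that the sets $\{s<c,\ t<c\}$, the half-strips $\{s>c,\ \tau_1<\tau<\tau_2\}$, and the rectangles $\{c<s<c',\ \tau_1<\tau<\tau_2\}$ are good.
So every point has arbitrarily small good neighborhoods, and its fiber is connected.
\qeds

We do not know a criterion that covers all metrics on the disc.
Nor do we know whether the converse theorem holds for surfaces other than the disc.

\begin{thebibliography}{99}
\small

\bibitem{AJK} T. Adamowicz, J. J\"a\"askel\"ainen, A. Koski, \textit{The Rad\'o--Kneser--Choquet theorem for $p$-harmonic mappings between Riemannian surfaces}, arXiv:1806.03020.

\bibitem{ABB} S. Alexander, I. D. Berg, R. Bishop, \textit{Geometric curvature bounds in Riemannian manifolds with boundary}, Trans. Amer. Math. Soc. 339 (1993).

\bibitem{BH} M. Bridson, A. Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CH} J.-M. Coron, F. H\'elein, \textit{Harmonic diffeomorphisms, minimizing harmonic maps and rotational symmetry}, Compositio Math. 69 (1989).

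\bibitem{G} L. W. Green, \textit{Surfaces without conjugate points}, Trans. Amer. Math. Soc. 76 (1954).

\bibitem{HW} P. Hartman, A. Wintner, \textit{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953).

\bibitem{H} E. Hopf, \textit{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. USA 34 (1948).

\bibitem{J} J. Jost, \textit{Univalency of harmonic mappings between surfaces}, J. Reine Angew. Math. 324 (1981).

\bibitem{JS} J. Jost, R. Schoen, \textit{On the existence of harmonic diffeomorphisms between surfaces}, Invent. Math. 66 (1982).

\bibitem{K} H. Kneser, \textit{L\"osung der Aufgabe 41}, Jahresber. Deutsch. Math.-Verein. 35 (1926).

\bibitem{Ma} G. Martin, \textit{Harmonic degree 1 maps are diffeomorphisms: Lewy's theorem for curved metrics}, arXiv:1310.4872.

\bibitem{Mo} M. Morse, \textit{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. 26 (1924).

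\bibitem{Mu} J. Munkres, \textit{Topology}, 2nd ed., Prentice Hall, 2000.

\bibitem{PS} A. Petrunin, S. Stadler, \textit{Monotonicity of saddle maps}, arXiv:1707.02367.

\bibitem{Sa} J. H. Sampson, \textit{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{SY} R. Schoen, S. T. Yau, \textit{On univalent harmonic maps between surfaces}, Invent. Math. 44 (1978).

\end{thebibliography}

\end{document}
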